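\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,parskip,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\cmol}{\chi_{\mathrm{mol}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title{Asymptotically Optimal Measurement Schedules for\\ Quantum Computation of Molecular Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Variational Quantum Eigensolver (VQE) estimates a ground state energy by measuring the Pauli terms of a Hamiltonian in commuting groups, with one circuit per group. This study determines the least number of groups to leading order, including the constant. For molecular Hamiltonians with $N$ real spatial orbitals, we give an explicit schedule of $N^2+N-2$ circuits when $N$ is a prime power, and of $(1+o(1))N^2$ circuits in general. The best earlier schedule uses about $2N^2$. We prove that $N^2$ circuits are necessary for every $N\ge3$. For general $k$-body Hamiltonians on $n$ modes, with $k$ fixed, we prove that the least number is $(1+o(1))\binom{2n}{2k}/\binom nk$. For $k=2$ this lowers the leading term from $2n^2$ to the optimal $\frac43n^2$ and answers a question of Bonet-Monroig, Babbush and O'Brien.
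\end{abstract}

\section{Introduction}

The design of a material on a computer begins with the ground state energies of candidate compounds. Wesley and Monica \cite{source} used VQE to obtain such energies for GeO$_2$, SiO$_2$, SiGe, ZrO$_2$ and LiH, and collected molecular Hamiltonians in a database. They identified scalability as a main obstacle, since the number of terms to be measured grows as the fourth power of the number of orbitals. These terms must be measured again at every optimization step, at every bond length and for every compound. A database of this kind therefore calls for a measurement schedule that depends only on the number of orbitals and is as short as possible.

This study aims to find the length of the shortest such schedule. For molecules with real orbitals, it halves the best known length and comes within a factor $1+1/N$ of the optimum when $N$ is a prime power (Theorem~\ref{thm:mol}). The number of shots needed to estimate every term without bias is optimal within the same factor, even among adaptive single-copy measurements (Theorem~\ref{thm:shots}). For Hamiltonians without spin or reality symmetry, such as those with spin--orbit coupling or three-body terms, the study gives the optimal leading constant at every interaction order (Theorem~\ref{thm:gen}). All results are mathematical. No simulations or new energy values are reported.

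\section{Literature Review}

Throughout, $N$ counts spatial orbitals and $n$ counts fermionic modes, so that $n=2N$ for a molecule.

Gokhale et al.\ \cite{gokhale} grouped the $O(n^4)$ terms of a molecular Hamiltonian into $O(n^3)$ commuting families. This is the bound discussed in \cite{source}.

Bonet-Monroig, Babbush and O'Brien \cite{bbo} formed commuting families by pairing Majorana operators. They measured the two-body reduced density matrix (2-RDM) with $\frac{10}{3}n^2$ circuits to leading order. For the $k$-RDM and large $n$ they gave the lower bound $\binom{2n}{2k}/\binom nk$, which is about $\frac43n^2$ for $k=2$. They asked whether the gap of $5/2$ could be reduced, by a better scheme or by a better bound.

Zhao, Rubin and Miyake \cite{zrm} used uniformly random pairings to estimate the $k$-RDM with a variance of at most $\binom{2n}{2k}/\binom nk$ per shot. Random pairings cover all terms after $O(n^k\log n)$ circuits, a logarithmic factor above the lower bound.

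Inoue et al.\ \cite{inoue} used a conic in a finite projective plane to measure real molecular Hamiltonians with $2N^2-2N+1$ circuits when $N-1$ is a prime power. They proposed the extension to higher RDMs as an open direction.

Yoshida et al.\ \cite{yoshida} covered all Majorana products of degree at most four by $p(p-1)/2$ explicit pairings, with $p$ a prime of size about $2n$. This is $2n^2$ to leading order. They also gave an explicit family for degree six. To our knowledge, \cite{inoue} and \cite{yoshida} give the best previous bounds for the molecular and the general two-body problem, respectively.

Huggins et al.\ \cite{huggins} took a different route. They factorized the integrals of one given Hamiltonian and measured its energy through non-Clifford orbital rotations. This can require fewer circuits, but the circuits change with the molecule and its geometry, and they do not in general return the individual terms.

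Several tools used below are established. Lemma~\ref{lem:theta} combines the Lov\'asz-number bound on squared expectation values \cite{ho,degois} with Delsarte's method \cite{delsarte}. The passage from such a bound to a number of copies follows ideas in \cite{gm,cchl}. Enlarging a design by polynomial orthogonal arrays \cite{bush} is standard, and binary subdivision with shifts between blocks appears in \cite{bbo}. The main new ingredient is the use of linear codes to share the terms out among overlapping pairings (Lemmas~\ref{lem:code} and~\ref{lem:trans}).

\section{Methodology}

\subsection{Algorithm Used}

VQE prepares a trial state $\rho$, estimates $\tr(\rho H)$, and updates the state with a classical optimizer. We study the estimation step.

A mode with annihilation operator $a$ has two Majorana operators, $\alpha=a+a^\dagger$ and $\beta=i(a^\dagger-a)$. The $2n$ Majorana operators are Hermitian, square to the identity and anticommute. We also call them \emph{points}. For a nonempty set $A$ of points of even size, let $\Gamma_A$ be their product, with a phase that makes it Hermitian. Under the Jordan--Wigner mapping, $\Gamma_A$ is a Pauli string up to sign. The operators $\Gamma_A$ and $\Gamma_{A'}$ commute if $|A\cap A'|$ is even and anticommute otherwise.

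A \emph{pairing} is a partition of the points into pairs. It \emph{covers} $A$ if $A$ is a union of its pairs. The pair operators of a pairing commute. They can be measured together by one Clifford circuit of depth $O(n)$ on a line of qubits \cite{bbo}, and multiplying outcomes gives a measurement of every covered $\Gamma_A$. A \emph{schedule} is a list of pairings that covers all required terms.

Any set of disjoint pairs extends to a pairing, so it suffices to specify some of the pairs. For the same reason, a schedule on a larger point set restricts to a smaller one of even size. One keeps the pairs inside the smaller set and completes them arbitrarily, and every covered subset of the smaller set stays covered.

\subsection{Electronic Hamiltonian}

In a basis of $N$ real orbitals, with spins $\sigma,\tau\in\{\up,\dn\}$, the Hamiltonian is
\[
H=E_{\rm nuc}+\sum_{pq,\sigma}h'_{pq}\,a^\dagger_{p\sigma}a_{q\sigma}
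+\frac12\sum_{pqrs,\sigma\tau}(pq|rs)\,a^\dagger_{p\sigma}a_{q\sigma}a^\dagger_{r\tau}a_{s\tau},
\]
where $h'_{pq}=h_{pq}-\frac12\sum_r(pr|rq)$ is symmetric. The integral $(pq|rs)$ is unchanged by $p\leftrightarrow q$, by $r\leftrightarrow s$ and by $(p,q)\leftrightarrow(r,s)$. Put $B^\sigma_{pq}=i\alpha_{p\sigma}\beta_{q\sigma}$. From $a=(\alpha+i\beta)/2$ we get
$a^\dagger_{p\sigma}a_{q\sigma}+a^\dagger_{q\sigma}a_{p\sigma}=\delta_{pq}+\frac12(B^\sigma_{pq}+B^\sigma_{qp})$, and hence
\[
H=E_{\rm nuc}+\frac12\sum_{pq,\sigma}h'_{pq}(\delta_{pq}+B^\sigma_{pq})
+\frac18\sum_{pqrs,\sigma\tau}(pq|rs)(\delta_{pq}+B^\sigma_{pq})(\delta_{rs}+B^\tau_{rs}).
\]
If exactly one of $p=r$ and $q=s$ holds, then $B^\sigma_{pq}$ and $B^\sigma_{rs}$ anticommute, and their two products cancel in the sum. If both hold, their product is the identity. Apart from a constant, $H$ is therefore a combination of three types of terms:
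\begin{enumerate}
\item[(i)] $B^\sigma_{pq}$;
\item[(ii)] $B^\sigma_{pq}B^\sigma_{rs}$ with $p\ne r$ and $q\ne s$;
\item[(iii)] $B^\up_{pq}B^\dn_{rs}$, with coefficient $(pq|rs)/4$.
\end{enumerate}
Let $\cmol(N)$ be the least number of commuting families that together contain all these terms. The families need not come from pairings.

\subsection{General $k$-body Hamiltonians}

Every parity-conserving Hamiltonian with at most $k$-body interactions is a combination of the identity and the $\Gamma_A$ with $|A|\in\{2,4,\dots,2k\}$. The expectation values of these operators also determine the $k$-RDM. Let $\chi_k(n)$ be the least number of commuting families that contain them all. For even $M\ge2k$ define
\begin{equation}\label{eq:Lambda}
\Lambda_k(M)=\binom{M}{2k}\Big/\binom{M/2}{k}=\frac{(M-1)(M-3)\cdots(M-2k+1)}{(2k-1)!!}.
\end{equation}
By symmetry, a uniformly random pairing of $M$ points covers a given $2k$-set with probability $1/\Lambda_k(M)$.

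We use two published theorems. By Baker, Harman and Pintz \cite{bhp}, the least prime that is at least $x$ equals $x+O(x^{0.525})$. By Deza, Erd\H os and Frankl \cite{def}, for fixed $t$ and $L\subseteq\{0,\dots,t-1\}$ and all large $M$, a family of $t$-subsets of an $M$-set whose pairwise intersection sizes lie in $L$ has at most $\prod_{l\in L}\frac{M-l}{t-l}$ members.

\section{Results}

\subsection{Circuits for molecular Hamiltonians}

\begin{theorem}\label{thm:mol}
Let $N\ge3$ and let $\kappa$ be a prime power.
\begin{enumerate}
\item[(a)] If $\kappa\ge N$, an explicit schedule of $\kappa(\kappa-1)+2(N-1)$ pairings covers all terms (i)--(iii).
\item[(b)] If $\kappa\ge N-1$, an explicit schedule of $\kappa^2+4(N-1)$ pairings covers them.
\item[(c)] $\cmol(N)\ge N^2$.
\end{enumerate}
In particular, $N^2\le\cmol(N)\le N^2+N-2$ when $N$ is a prime power, and $\cmol(N)=N^2+O(N^{1.525})$ in general.
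\end{theorem}

The schedule of \cite{inoue} spends about $N^2$ circuits on equal spins and another $N^2$ on opposite spins. We use one family for both. The terms it misses are collected by $O(N)$ pairings that join Majorana operators of opposite spin.

\begin{proof}[Proof of (a) and (b)]
Number the orbitals modulo $N$. Let $\xi,\eta\in\{\alpha,\beta\}$, and let $\bar\xi,\bar\eta$ denote the respective other letters. For $1\le j\le N-1$, let $R(\xi,\eta,j)$ be the pairing with pairs
\[
\{\xi_{p\up},\eta_{p\dn}\}\quad\text{and}\quad\{\bar\xi_{p\up},\bar\eta_{p+j,\dn}\}\qquad\text{for all }p .
\]
As $j$ varies, these pairings cover every term of type (iii) in which the factors $\xi_\up$ and $\eta_\dn$ have the same orbital index and the other two factors have different indices.

(a) Label the orbitals also by distinct elements of $\F_\kappa$. For each of the $\kappa(\kappa-1)$ maps $f(x)=ux+v$ with $u\ne0$, form a pairing that joins $\alpha_{p\sigma}$ to $\beta_{f(p)\sigma}$, for both spins, whenever $f(p)$ is an orbital. Add the $2(N-1)$ pairings $R(\alpha,\alpha,j)$ and $R(\beta,\beta,j)$.

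If $p\ne r$ and $q\ne s$, there is a map with $f(p)=q$ and $f(r)=s$. Its pairing covers $B^\sigma_{pq}B^\tau_{rs}$ for all $\sigma,\tau$. Any map with $f(p)=q$ covers $B^\sigma_{pq}$ and $B^\up_{pq}B^\dn_{pq}$. The remaining terms have type (iii) and satisfy exactly one of $p=r$ and $q=s$. They are covered by the added pairings.

(b) We start from the partitions of \cite{inoue}. A conic in the projective plane over $\F_\kappa$ has $\kappa+1$ points, no three collinear, and one tangent at each point. Place the orbitals at distinct points of the conic. Let $\lambda_{pq}$ be the line through $p$ and $q$, or the tangent if $p=q$. For each of the $\kappa^2$ points $z$ off the conic, join $\alpha_{p\sigma}$ to $\beta_{q\sigma}$, for both spins, whenever $z\in\lambda_{pq}$. These pairs are disjoint, because $z$ and either index determine the line and hence the other index. Add all $4(N-1)$ pairings $R(\xi,\eta,j)$.

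Every line contains a point off the conic. If $\{p,q\}$ and $\{r,s\}$ are disjoint, then $\lambda_{pq}$ and $\lambda_{rs}$ meet off the conic. So type (i) is covered, and $B^\sigma_{pq}B^\tau_{rs}$ is covered whenever $\{p,q\}$ and $\{r,s\}$ are equal or disjoint. A remaining term of type (ii) has $p=s$ or $q=r$. It equals $-B^\sigma_{ps}B^\sigma_{rq}$, where $\{p,s\}$ and $\{r,q\}$ are disjoint, so it is covered too. In a remaining term of type (iii), a spin-up factor and a spin-down factor share an index. The other two indices differ, since $\{p,q\}\ne\{r,s\}$. An added pairing therefore covers it.
\end{proof}

For the lower bound, write $P_x=B^\up_{pq}B^\dn_{rs}$ for each of the $N^4$ words $x=(p,q,r,s)$.

\begin{lemma}\label{lem:theta}
If $N\ge3$, every state $\rho$ satisfies $\sum_x\tr(\rho P_x)^2\le N^2$.
\end{lemma}

\begin{proof}
Put $v_x=\tr(\rho P_x)$, $w=\sum_xv_x^2$ and $X_{xy}=v_xv_y\operatorname{Re}\tr(\rho P_xP_y)$. The matrix $X$ is positive semidefinite and has trace $w$. The observable $\sum_xv_xP_x$ has mean $w$ and second moment $\sum_{x,y}X_{xy}$, so $\sum_{x,y}X_{xy}\ge w^2$. If $x$ and $y$ have odd Hamming distance, then $P_x$ and $P_y$ anticommute and $X_{xy}=0$.

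For $1\le i\le4$, the matrix $u_i(x,y)=N\delta_{x_iy_i}-1$ is positive semidefinite. By the Schur product theorem, so are $K_1=\sum_iu_i$ and $K_3=\sum_{i<j<l}u_iu_ju_l$, where products are entrywise. Their entries at even distances are
\[
\begin{array}{c|ccc}
\text{distance}&0&2&4\\\hline
K_1&4(N-1)&2(N-2)&-4\\
K_3&4(N-1)^3&-2(N-1)(N-2)&-4
\end{array}
\]
Hence $K=\bigl((N-3)K_1+K_3\bigr)/\bigl(4(N-2)\bigr)$ is positive semidefinite. Its entries are $N^2-1$ at distance $0$, and $-1$ at distances $2$ and $4$. It follows that
\[
0\le\sum_{x,y}K_{xy}X_{xy}=N^2w-\sum_{x,y}X_{xy}\le N^2w-w^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mol}(c)]
A commuting family of operators $P_x$ has a common eigenstate, in which each member has expectation $\pm1$. By Lemma~\ref{lem:theta}, the family has at most $N^2$ members. The $N^4$ operators thus need at least $N^2$ families. The final claims of the theorem follow from (a), taking $\kappa=N$ or the least prime $\kappa\ge N$ \cite{bhp}.
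\end{proof}

Theorem~\ref{thm:mol} assumes nothing about the state. If the trial state has a definite electron number, some terms can be inferred from others.

\begin{corollary}\label{cor:number}
Suppose that $\rho$ commutes with the electron number operator $\hat n$, and let $\kappa\ge N$ be a prime power. Then $\lceil\kappa^2/2\rceil+N-1$ pairings determine the expectation values of all terms (i)--(iii).
\end{corollary}

\begin{proof}
Conjugation by $e^{i\pi\hat n/2}$ fixes $\rho$ and exchanges each $\alpha_{p\sigma}$ with $\beta_{p\sigma}$ up to a known sign. In schedule (a), this exchanges the pairs prescribed by $f$ and $f^{-1}$, and it exchanges $R(\alpha,\alpha,j)$ with $R(\beta,\beta,j)$. One pairing from each class suffices. The number of affine maps with $f=f^{-1}$ is $\kappa+1$ for odd $\kappa$ and $\kappa$ for even $\kappa$. The affine maps therefore form $\lceil\kappa^2/2\rceil$ classes.
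\end{proof}

\subsection{Number of shots}

Suppose that a schedule has $J$ pairings and each is run $T/J$ times. Sample means then estimate every covered term without bias and with variance at most $J/T$. For prime powers $N$ this gives $(N^2+N-2)/T$. More general single-copy measurements can gain very little.

\begin{theorem}\label{thm:shots}
Let $N\ge3$. Suppose that $T$ copies of a state are measured one at a time, by adaptively chosen generalized measurements with finitely many outcomes. Suppose that the resulting estimates $\hat P_x$ of $\tr(\rho P_x)$ are unbiased for every state $\rho$. Then, in the maximally mixed state, some $\hat P_x$ has variance at least $N^2/T$.
\end{theorem}

\begin{proof}
Let $\Pi_t\ne0$ be the measurement effect observed at step $t$. Put $v_{x,t}=\tr(\Pi_tP_x)/\tr\Pi_t$ and $Y_x=\sum_tv_{x,t}$. Let $\mathbb E$ denote expectation in the maximally mixed state $I/D$, where $D=4^N$.

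In the state $(I+\theta P_x)/D$, the probability of a record of outcomes is its probability in $I/D$ multiplied by $\prod_t(1+\theta v_{x,t})$. The mean of $\hat P_x$ in this state is $\theta$. Evaluating and differentiating at $\theta=0$ gives $\mathbb E\hat P_x=0$ and $\mathbb E[\hat P_xY_x]=1$. By the Cauchy--Schwarz inequality, $\operatorname{Var}(\hat P_x)\,\mathbb EY_x^2\ge1$.

Given the earlier outcomes, $v_{x,t}$ has mean $\tr(P_x)/D=0$. Hence $\mathbb EY_x^2=\sum_t\mathbb Ev_{x,t}^2$. Lemma~\ref{lem:theta}, applied to the states $\Pi_t/\tr\Pi_t$, gives $\sum_x\mathbb EY_x^2\le TN^2$. One of the $N^4$ words therefore has $\mathbb EY_x^2\le T/N^2$.
\end{proof}

\subsection{Circuits for general $k$-body Hamiltonians}

\begin{theorem}\label{thm:gen}
Fix $k\ge2$. For all large $n$,
\[
\Lambda_k(2n)\le\chi_k(n)\le\Lambda_k(2n)\left(1+O\!\left(\frac{(\log\log n)^2}{(\log n)^{1/(k-1)}}\right)\right),
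\]
and the upper bound is achieved by pairings. In particular, $\chi_2(n)\sim\frac43n^2$, $\chi_3(n)\sim\frac8{15}n^3$ and $\chi_4(n)\sim\frac{16}{105}n^4$.
\end{theorem}

The lower bound is that of \cite{bbo}, and the new part is the upper bound. A $2k$-set can be split into pairs in $(2k-1)!!$ ways, and an optimal schedule must use only one of these for almost every set. We divide the points into $m$ blocks, each a copy of an abelian group. The sum of the group elements of a $2k$-set does not depend on how the set is split. We can therefore let this sum decide which pairing of the blocks is responsible for the set.

In this subsection $p$ and $r$ denote primes, $[m]=\{1,\dots,m\}$, and implied constants depend only on $k$. Let $m$ be a sufficiently large even integer. By Bertrand's postulate, choose $p$ with $m^{2k}\le p\le2m^{2k}$.

\begin{lemma}\label{lem:base}
There is a list $\mathcal F$ of at most $(1+2/m)\,p\,\Lambda_k(m)$ pairings of $[m]$, with repetitions allowed, such that every $2k$-subset of $[m]$ is covered by at least $p$ entries.
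\end{lemma}

\begin{proof}
Take $\lceil(1+1/m)p\Lambda_k(m)\rceil$ independent uniform pairings. The number that cover a given set is binomial, with mean $\nu\ge(1+1/m)p$. By the Chernoff bound, this number is less than $p$ with probability at most
\[
\exp\left(-\frac{(\nu-p)^2}{2\nu}\right)\le\exp\left(-\frac{p}{2m(m+1)}\right)\le e^{-m^2/4}.
\]
There are fewer than $m^{2k}$ sets, so the union bound proves the claim for large $m$.
\end{proof}

Put $d=\binom{m/2-1}{k-1}$. Assign distinct elements $z_S\in\F_p$ to the $2k$-subsets $S$ of $[m]$, and define linear functionals on $\F_p^d$ by
\[
\ell_S(x)=x_1+z_Sx_2+\dots+z_S^{d-1}x_d .
\]
By the Vandermonde determinant, any $d$ of these functionals are linearly independent. If $E$ is a set of $k$ pairs from a pairing $\mu$ of $[m]$, let $S(E)$ be their union. For vectors $s_e\in\F_p^d$ indexed by the pairs, put
\[
L_E(s)=\ell_{S(E)}\Bigl(\sum_{e\in E}s_e\Bigr).
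\]
We regard $L_E$ as a functional on $(\F_p^d)^E$ and also on $(\F_p^d)^\mu$. Let $\pr_E$ be the projection from the second space to the first.

\begin{lemma}\label{lem:code}
Let $\mu$ be a pairing of $[m]$, and prescribe a value $y_E\in\F_p$ for every $k$-subset $E\subseteq\mu$. There is a set $C\subseteq(\F_p^d)^\mu$ of size $p^{kd-1}$ such that, for every $E$,
\[
\pr_E(C)=\{s\in(\F_p^d)^E:L_E(s)=y_E\}.
\]
\end{lemma}

\begin{proof}
Each pair $e\in\mu$ lies in exactly $d$ of the $k$-subsets $F\subseteq\mu$, and their unions $S(F)$ are distinct. The restriction of a combination $\sum_Fc_FL_F$ to the summand indexed by $e$ is $\sum_{F\ni e}c_F\ell_{S(F)}$. Independence of these $d$ functionals gives the following fact.
\begin{equation}\label{eq:key}
\text{If }\textstyle\sum_Fc_FL_F\text{ vanishes on the summand }e,\text{ then }c_F=0\text{ for all }F\ni e.
\end{equation}
In particular, the $L_F$ are linearly independent. Hence there is a vector $s^0$ with $L_F(s^0)=y_F$ for all $F$.

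Let $W\subseteq(\F_p^d)^\mu$ be the common kernel of all $L_F$. Let $Z_E$ be the kernel of $L_E$ in $(\F_p^d)^E$, which has dimension $kd-1$. We claim that $\pr_E(W)=Z_E$. The inclusion $\pr_E(W)\subseteq Z_E$ is immediate. Suppose that a functional $\phi$ on $(\F_p^d)^E$ vanishes on $\pr_E(W)$. Then $\phi\circ\pr_E$ vanishes on $W$, so it has the form $\sum_Fc_FL_F$. It also vanishes on every summand $e\notin E$. Every $F\ne E$ contains such a pair $e$, so \eqref{eq:key} gives $c_F=0$. Thus $\phi$ is a multiple of $L_E$, which proves the claim.

Now choose $w_1,\dots,w_{kd-1}\in W$ one after another, keeping their images under every $\pr_E$ linearly independent. By the claim, at each step each $E$ excludes a proper subspace of $W$, which has at most $|W|/p$ elements. There are only $\binom{m/2}{k}<p$ sets $E$, so a choice always remains. At the end, the images form a basis of $Z_E$ for every $E$. Take $C=s^0+\operatorname{span}(w_1,\dots,w_{kd-1})$.
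\end{proof}

Call a set of points \emph{transversal} if it has at most one point in each block.

\begin{lemma}\label{lem:trans}
Let $r\ge m$ be a prime and let $Q=p^dr$. Given $m$ blocks of $Q$ points, at most $(1+2/m)\Lambda_k(m)Q^k$ pairings suffice to cover all transversal $2k$-sets.
\end{lemma}

\begin{proof}
Identify the points with $[m]\times G$, where $G=\F_p^d\times\F_r$. Take $\mathcal F$ from Lemma~\ref{lem:base}, and treat repeated entries as distinct. For each $2k$-set $S\subseteq[m]$, choose a surjection $y_S$ from the entries that cover $S$ onto $\F_p$. For each entry $\mu$, let $C_\mu$ be the set given by Lemma~\ref{lem:code} for the values $y_E=y_{S(E)}(\mu)$. Also assign distinct elements $\zeta_e\in\F_r$ to the pairs $e\in\mu$.

For each $\mu\in\mathcal F$, each $s\in C_\mu$ and each polynomial $f$ over $\F_r$ of degree less than $k$, define a pairing as follows. For $e=\{g,h\}\in\mu$, put $t_e=(s_e,f(\zeta_e))\in G$, and join
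\[
(g,x)\quad\text{to}\quad(h,t_e-x)\qquad\text{for all }x\in G.
\]
This rule is symmetric in $g$ and $h$. The number of pairings is
\[
|\mathcal F|\,p^{kd-1}r^k=|\mathcal F|\,Q^k/p\le(1+2/m)\Lambda_k(m)Q^k .
\]

Let $A=\{(g,x_g):g\in S\}$ be a transversal $2k$-set, and write $x_g=(x'_g,x''_g)\in\F_p^d\times\F_r$. Since $y_S$ is surjective, some entry $\mu$ covers $S$ and satisfies
\[
y_S(\mu)=\ell_S\Bigl(\sum_{g\in S}x'_g\Bigr).
\]
Let $E\subseteq\mu$ consist of the pairs inside $S$. The $k$ vectors $x'_g+x'_h$, for $\{g,h\}\in E$, then satisfy the equation $L_E=y_E$. By Lemma~\ref{lem:code}, some $s\in C_\mu$ has $s_e=x'_g+x'_h$ for all $e=\{g,h\}\in E$. By interpolation, some $f$ has $f(\zeta_e)=x''_g+x''_h$ for the same $k$ pairs. The resulting pairing has $t_e=x_g+x_h$ for all $e\in E$, so it covers $A$.
\end{proof}

The other sets are few, but they must be covered without losing a factor $\log n$.

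\begin{lemma}\label{lem:rest}
Given $m$ blocks of $Q$ points, $O\bigl((mQ)^k(\log m)/m\bigr)$ pairings suffice to cover all $2k$-sets that are not transversal.
\end{lemma}

\begin{proof}
Enlarge each block to a size $Q'<2Q$ that is a power of two, and halve the blocks repeatedly. Level $j$ has $K=2^jm$ cells of size $b=Q'/2^j$, and we identify each cell with $\mathbb Z_b$. Call the two halves of a cell \emph{siblings}. For a $2k$-set that is not transversal, consider the first level at which its points lie in distinct cells. This level has $j\ge1$, and two of those cells are siblings. It therefore suffices to cover, at each level $j\ge1$, the sets that occupy $2k$ distinct cells including two siblings.

A \emph{template} is a pairing of the $K$ cells in which each pair has a colour from $[k]$. For each $t\in\mathbb Z_b^k$ it gives a pairing of the points: in a pair of cells of colour $i$, join $x$ in one cell to $t_i-x$ in the other. Say that the template \emph{serves} a set of $2k$ cells if that set is a union of $k$ pairs with distinct colours. In this case, the $b^k$ pairings cover every choice of one point from each of these cells.

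Choose a template at random. Keep each sibling pair independently with probability $1/2$, pair the remaining cells uniformly, and colour all pairs independently and uniformly. Fix a set $X$ of $2k$ cells that contains a sibling pair. With probability at least $2^{1-2k}$, this pair is kept and no other sibling pair meeting $X$ is kept. Given this, the other $2k-2$ cells of $X$ are paired among themselves with probability at least $K^{1-k}$. The colours of the $k$ pairs are distinct with probability at least $k^{-k}$. So $X$ is served with probability at least $\theta=2^{1-2k}k^{-k}K^{1-k}$.

There are fewer than $K^{2k}$ sets $X$. By the union bound, some list of $\lceil2k\theta^{-1}\ln K\rceil$ templates serves them all. Level $j$ thus uses $O(b^kK^{k-1}\log K)=O((mQ)^k(\log K)/K)$ pairings. Finally,
\[
\sum_{j\ge1}\frac{\log(2^jm)}{2^jm}=O\left(\frac{\log m}{m}\right).
\]
Restricting the pairings to the original points completes the proof.
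\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Put $M=2n$. Commuting operators $\Gamma_A$ with $|A|=2k$ have intersection sizes in $\{0,2,\dots,2k-2\}$. By \cite{def}, for large $n$ a commuting family contains at most $\prod_{i=0}^{k-1}\frac{2n-2i}{2k-2i}=\binom nk$ of them. This proves the lower bound.

For the upper bound, take
\[
m=2\left\lfloor\frac{(\ln M)^{1/(k-1)}}{(4k+2)\ln\ln M}\right\rfloor .
\]
Then $m\to\infty$. For large $M$ we have $m\le\ln M$ and
\[
d\le(m/2)^{k-1}\le\frac{\ln M}{(4k+2)\ln\ln M},\qquad
\ln p\le(2k+1)\ln m\le(2k+1)\ln\ln M .
\]
Hence $p^d\le M^{1/2}$, and $x=M/(mp^d)$ is at least $M^{1/3}$. Let $r$ be the least prime that is at least $x$, and let $Q=p^dr$. Then $r\ge m$, and \cite{bhp} gives $M\le mQ\le M(1+O(M^{-0.15}))$.

Lemmas~\ref{lem:trans} and~\ref{lem:rest} cover all $2k$-subsets of $mQ$ points, and by restriction all $2k$-subsets of $M$ points. A smaller set of even size is covered by a uniform pairing with probability at least $M^{1-k}$. By the union bound, a further $O(M^{k-1}\log M)$ pairings cover all such sets. Since $\Lambda_k(m)\le m^k/(2k-1)!!$, the total is at most
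\[
\left(1+\frac2m\right)\frac{(mQ)^k}{(2k-1)!!}+O\left(\frac{M^k\log m}{m}\right)+O(M^{k-1}\log M)
=\frac{M^k}{(2k-1)!!}\left(1+O\left(\frac{\log m}{m}\right)\right).
\]
By \eqref{eq:Lambda}, $M^k/(2k-1)!!=\Lambda_k(M)(1+O(1/M))$. Substituting the value of $m$ gives the stated error.
\end{proof}

\section{Discussion}

Table~\ref{tab} evaluates the molecular bounds at the all-electron STO-3G sizes of the molecules considered in \cite{source}. The improvement over \cite{inoue} holds for every $N\ge3$. If $\kappa$ is the least prime power that is at least $N-1$, their construction lists at least $N^2+\kappa^2$ circuits. Theorem~\ref{thm:mol}(b) saves at least $(N-2)^2$ of them, and the circuit depth remains $O(N)$.

\begin{table}[ht]
\centering
\begin{tabular}{lrrrrr}
\toprule
Molecule&$N$&Ref.~\cite{inoue}&Theorem~\ref{thm:mol}&Lower bound $N^2$&Corollary~\ref{cor:number}\\
\midrule
LiH&6&61&45&36&30\\
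C$_2$&10&181&117&100&70\\
SiO$_2$&19&685&378&361&199\\
SiGe&27&1405&754&729&391\\
GeO$_2$&28&1513&837&784&448\\
ZrO$_2$&37&2665&1404&1369&721\\
\bottomrule
\end{tabular}
\caption{Numbers of circuits given by the formulas. The column for \cite{inoue} is $2N^2-2N+1$, the most favourable case of that construction. The last column assumes a definite electron number and does not measure every term directly, so the lower bound does not apply to it.}
\label{tab}
\end{table}

The lower bounds concern schedules that measure every term, and that therefore serve every Hamiltonian of the given size in every state. A particular molecule may need fewer circuits if many of its integrals vanish, or if only its energy is wanted \cite{huggins}. Likewise, Theorem~\ref{thm:shots} concerns the individual terms. It does not claim the least variance for one particular energy.

Theorem~\ref{thm:gen} shows that the lower bound of \cite{bbo} has the correct leading constant for every $k$. Its schedules match the per-shot variance bound of \cite{zrm} to leading order, with asymptotically the fewest circuits. The error term decays slowly, however, and the construction needs very large $n$. At present hardware sizes the explicit family of \cite{yoshida} remains preferable for general two-body Hamiltonians.

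\section{Conclusion and Future works}

The Pauli terms of a real molecular Hamiltonian can be measured with $(1+o(1))N^2$ circuits, and those of a general $k$-body Hamiltonian with $(1+o(1))(2n)^k/(2k-1)!!$ circuits. Both leading constants are optimal. The molecular schedule is explicit and can be stored once for all database entries with the same number of orbitals. It remains open to find the exact value of $\cmol(N)$, to find the optimal constant when the electron number is known, and to approach $\frac43n^2$ at moderate $n$.

\end{document}
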